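# Relaxation from a sequence of mirror sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a relaxion model whose cutoff is no longer tied to the weak scale. The Standard Model is one of $n+1$ copies related by a softly broken permutation symmetry, and their common Higgs mass is relaxed in $n$ stages. The symmetry makes the mass left by one stage the effective cutoff of the next. Field excursions are sub-Planckian, the scan needs no inflation, and QCD plays no role. The cutoff scales as $(M_p^{n+1}v^6)^{1/(n+7)}$. Keeping numerical factors, we give a point with a cutoff of $10^{12}$ GeV.

## I. Introduction

The relaxion [1] explains a small Higgs mass through cosmological evolution. A scalar $\phi$ scans the mass and is stopped when the mass is close to zero. Such a model is judged by the cutoff $\Lambda$ up to which it makes the weak scale $v$ natural, and by what it demands of cosmology. The original models need super-Planckian field excursions and a very long period of inflation.

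Hook and Marques-Tavares [2] removed both requirements by stopping $\phi$ with gauge boson production. They found $\Lambda\lesssim(M_pv^5)^{1/6}\sim5\times10^4$ GeV without the help of inflation, and $\Lambda\lesssim(M_pv^3)^{1/4}\sim10^6$ GeV with it. A detailed study of the first case reached about $10^5$ GeV [3]. It was later found that relaxion fragmentation severely restricts this scenario [4], and that Schwinger pair production is an obstacle to it [5]. Other sources of friction have also been proposed [4–6].

The highest relaxion cutoffs that we know of are near $10^9$ GeV [7–9], and they again rely on long inflation. A scan at a roughly constant Hubble rate needs $\Lambda^2/M_p\lesssim H\lesssim v$, so it cannot pass $\sqrt{M_pv}\sim10^{10}$ GeV. Mechanisms that select among many universes [10] are a separate class, which we do not consider.

In this paper we pass that scale while keeping the aims of Ref. [2]. Excursions are sub-Planckian, inflation is not used as friction, and the barriers are unrelated to QCD. With $n$ relaxions the cutoff is
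$$\Lambda\sim\left(M_p^{\,n+1}v^6\right)^{1/(n+7)},\tag{1}$$
up to logarithms and numerical factors. For $n=1$ this is the value for which Ref. [2] needed inflation, and the exponent of $M_p$ tends to one as $n$ grows. With numerical factors included, we relax a Higgs mass of $10^{11}$ GeV in a theory cut off at $10^{12}$ GeV.

The idea can be seen with two copies of the Standard Model (SM) and a singlet $\sigma$:
$$V\supset(m^2-\epsilon\phi)\left(|h_1|^2+|h_2|^2\right)-\kappa\sigma\left(|h_1|^2-|h_2|^2\right)+\tfrac12m_\sigma^2\sigma^2+\lambda\left(|h_1|^4+|h_2|^4\right).\tag{2}$$
The quadratic divergence cancels in $|h_1|^2-|h_2|^2$, and we use this cancellation twice.

First, it gives a sharp trigger. As soon as $h_1$ condenses, integrating it out lowers $m_\sigma^2$ by $\kappa^2/2\lambda$, however small the vev is. If this makes $\sigma$ tachyonic, $\sigma$ can roll far enough to raise barriers much larger than $v^4$.

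Second, another relaxion coupled to the difference has a natural slope set by the Higgs masses left after the first scan. It therefore faces a smaller hierarchy problem. It makes one copy lighter at the expense of the other, and with more copies the step can be repeated.

The closest earlier work is by Matsedonskyi [8], who used $|h_1|^2-|h_2|^2$ to protect the barrier of a single slowly rolling relaxion. Hook [11] used copies of the SM to make a modulus insensitive to the cutoff but sensitive to Higgs condensation, and applied this to the little hierarchy. A second field controls the barrier in Ref. [7], and the Higgs vev triggers another sector in Ref. [12]. Our $\sigma$ is a waterfall field in the sense of Ref. [13]. Relaxation in several steps has been used for the cosmological constant [14]. Our contributions are the recursive lowering of the effective cutoff and a stopping mechanism that can be iterated.

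Sec. II solves a single stage. Sec. III combines the stages, derives Eq. (1) and gives a sample point. Sec. IV describes a variation that nearly saturates a counting bound, and we conclude in Sec. V.

## II. Stopping the relaxion

One stage contains a relaxion $\phi$, a doublet $h$ and a waterfall field $\sigma$, all canonically normalized:
$$V=\big(y-z(\sigma)\big)|h|^2+\lambda|h|^4-g\phi+W(\sigma)-B(\sigma)\Big(1-\cos\frac\phi f\Big),\qquad y=y_0-\epsilon\phi.\tag{3}$$
The stage takes $y$ from $y_0\le\mu^2$ down to a much smaller value, of order $\mu'^2$. Define
$$D=\mu^2/\epsilon,\qquad K=gD/4,\qquad F=10f,\qquad s=\sigma/F.$$
We choose
$$z=\frac{M^2\tanh s+\mu'^2}{\cosh s},\qquad W=4K\left(\tanh^2s-2\tanh^4s\right),\qquad M^4=32\lambda K,\tag{4}$$
and, with $u=|\sigma|/f-30$,
$$B=\frac K2\times\begin{cases}e^{u}&u<0\\ 1+u&0\le u\le30\\ 32-e^{30-u}&u>30.\end{cases}\tag{5}$$
We call the middle interval the ramp.

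These shapes are chosen to make the evolution solvable, and no cancellation is involved. The trigger only requires $0<W''(0)<M^4/2\lambda F^2$, and we have taken the middle of that range. Beyond it, $\sigma$ must roll onto a plateau where $z$ vanishes and $B$ is large.

We work to leading order in $\mu'^2/M^2$ and $F/D$, which are at most one percent at our sample point. We also assume $f/D\ge10^{-5}$. For smaller $f/D$, the numbers in Eq. (5) must be rescaled by powers of $\ln(D/f)$.

- **Rolling**

Take a cold, curvature dominated universe, so that $H=1/t$, with all fields initially at rest at the origin. While $y>\mu'^2$, both $h$ and $\sigma$ stay at the origin. The barrier $B(0)=Ke^{-30}/2$ is far below $gf$, so it neither holds $\phi$ nor fragments it. The equation $\ddot\phi+3\dot\phi/t=g$ gives $\phi=gt^2/8$. For $\phi\le D$ we therefore have
$$\tfrac12\dot\phi^2\le K,\qquad H\ge\frac{\sqrt{2K}}{2D}.\tag{6}$$

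- **The tachyon**

Let $\tau$ be the time since $y$ passed $\mu'^2$, so that $y=\mu'^2-R\tau$ with $R=\epsilon\dot\phi$. When the Higgs follows its minimum, which we check in Sec. III B, the potential for $\sigma$ is
$$V_{\rm eff}=W-\frac{(z-y)^2}{4\lambda}\,\Theta(z-y).\tag{7}$$
For $s\ll1$ we have $z-y=M^2s+R\tau$, and the equation of motion is
$$\ddot s=\gamma^2\Big(s+\frac{2R\tau}{M^2}\Big),\qquad\gamma=\frac{\sqrt{8K}}{F}.$$
Its solution from rest is
$$s=\frac{2R}{\gamma M^2}\left(\sinh\gamma\tau-\gamma\tau\right).\tag{8}$$

Once $M^2s\gg R\tau$, Eq. (7) reduces to $V_{\rm eff}=-4K\tanh^2s$. Energy conservation then gives $\dot s=\gamma\tanh s$. Matching to Eq. (8),
$$\sinh s=\frac{R}{\gamma M^2}\,e^{\gamma\tau}.\tag{9}$$
The ramp begins at $s=3$, where $\sinh s\simeq10$. The distance that $\phi$ has covered by then increases with $\dot\phi$, so Eq. (6) bounds it by
$$\frac{\dot\phi}{\gamma}\ln\frac{10\gamma M^2}{R}\le\frac F2\ln\frac{20M^2D}{\mu^2F}.\tag{10}$$
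The exponential tail of $B$ before the ramp adds at most $f/4$.

- **Trapping**

We now show that $\phi$ is trapped for every phase $\theta=\phi/f$ at which it meets the ramp. Its energy relative to the maxima of the periodic potential obeys
$$E=\tfrac12\dot\phi^2-B(1-\cos\theta),\qquad\dot E=-\dot B(1-\cos\theta)+g\dot\phi-3H\dot\phi^2.\tag{11}$$
Since $E-g\phi$ never increases, a field that has turned around stays trapped. Call $\phi$ *free* if it is going to cross another maximum.

A free field has $E>-2\pi fg=-8\pi Kf/D$, and it enters the ramp with $E\le K$. The first term in $\dot E$ transfers energy to $\sigma$. While $\phi$ is free on the ramp, it follows that
$$8K\le\dot\sigma^2\le10K,\qquad\dot\phi^2\le2K+4B\le64K.$$

Suppose a free field covered a full period on the ramp. It would lose
$$\int dt\,\dot B(1-\cos\theta)\ \ge\ \frac{K\sqrt{8K}}{2f}\cdot\frac{2\pi f}{8\sqrt K}=\frac{\pi}{\sqrt8}K\simeq1.1K,\tag{12}$$
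which is more than it has. At most one maximum is therefore crossed on the ramp.

The field can still be free at the end of the ramp if it has lingered near a maximum. Let $E_*$ be its energy at the next crossing. That crossing lies within $4\pi f$ of where $\phi$ was when the ramp began, so $E\ge E_0\equiv E_*-4\pi fg$ throughout the ramp.

Suppose $E_0>0$. The part of the ramp with $u\ge10$ has $B\ge B_1=5.5K$ and lasts at least $20f/\sqrt{10K}$. A period must take longer than this, so
$$\frac{20f}{\sqrt{10K}}<\int_0^{2\pi}\frac{f\,d\theta}{\sqrt{2E_0+4B_1\sin^2(\theta/2)}}\simeq\frac f{\sqrt{B_1}}\ln\frac{32B_1}{E_0}.\tag{13}$$
Hence $E_0<176K\,e^{-\sqrt{220}}<10^{-4}K$. For either sign of $E_0$, this gives $E_*<61Kf/D$.

After the ramp $B\ge15.5K$, and a full period has $\int\dot\phi\,d\phi\ge8f\sqrt B$. By Eqs. (6) and (11), each further period changes $E$ by at most
$$2\pi fg-24Hf\sqrt B<-40Kf/D.\tag{14}$$
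Only one more maximum can be crossed. The final minimum is thus within $7\pi f$ of where $\phi$ met the ramp.

As $\sigma$ runs away, $z$ vanishes exponentially. Adding the distances found above, the final Higgs mass is
$$y=\mu'^2-\mu^2\frac{\Delta\phi}{D},\qquad0<\Delta\phi\le F\left[\frac12\ln\frac{20M^2D}{\mu^2F}+2.3\right].\tag{15}$$

The waterfall field receives at most $4K$ from $W$, $K$ from the motion of $\phi$, and $32K$ from the deepening well. On the plateau $\dot\sigma\propto t^{-3}$, so it coasts a finite distance,
$$\Delta\sigma=\dot\sigma t/2\le\sqrt{37}\,D.\tag{16}$$

## III. Relaxation in stages

Take $n+1$ copies of the SM, each with its own gauge group. The physics at the cutoff respects their permutation symmetry. Define
$$O_1=\sum_i|h_i|^2,\qquad O_k=\sum_{i\ge k}\left(|h_i|^2-|h_{k-1}|^2\right)\quad(2\le k\le n+1),$$
and let $N_k=n+2-k$ be the number of copies with $i\ge k$. The potential is
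$$V=m_0^2O_1+\lambda\sum_i|h_i|^4+\sum_{k=1}^n\left[-\epsilon_k\phi_k\left(O_k+\Lambda_k^2\right)+\frac{z_k}{N_{k+1}}O_{k+1}+W_k-B_k\Big(1-\cos\frac{\phi_k}f\Big)\right].\tag{17}$$
Here $z_k$, $W_k$ and $B_k$ are the functions of Sec. II, evaluated on $\sigma_k$ with $\mu=\mu_k$ and $\mu'=\mu_{k+1}$. All stages share $D$ and $F$, and
$$\epsilon_k=\mu_k^2/D,\qquad\Lambda_k=10\mu_k,\qquad K_k=25\mu_k^4,\qquad\Lambda_1=\Lambda.\tag{18}$$

The first slope is $\epsilon_1\Lambda^2$, as in Ref. [2]. The first range, $\mu_1^2=\Lambda^2/100$, is the size of the top loop $3y_t^2\Lambda^2/8\pi^2$ for $y_t\simeq0.5$. In the convention of Ref. [2], where the initial Higgs mass itself is called the cutoff, one should quote $\mu_1$.

The later slopes $\epsilon_k\Lambda_k^2$ are far below $\epsilon_k\Lambda^2$, which would be a tuning with a single Higgs. In App. A we show that the permutation symmetry makes them natural.

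We start all fields at rest with $\phi_k=\sigma_k=0$, and allow any renormalized mass in the range
$$\mu_1^2/3\le m_0^2\le\mu_1^2.$$
The origin of $\phi_1$ is a convention. For the other fields, the origin is the point where their displacements do not split the copies. We assume this initial state, which makes no reference to the value of $m_0^2$. A tunneling event can supply the cold, open universe [15].

The relaxion $\phi_k$ covers the distance $D$ at time $t_k=2D/\sqrt{2K_k}\propto\mu_k^{-2}$, so the stages run one after another. From Eq. (17), the mass of copy $k$ is
$$m_k^2=y_k-z_k+\sum_{j<k}\frac{z_j}{N_{j+1}}+N_{k+1}\epsilon_{k+1}\phi_{k+1},\qquad y_k=m_0^2-\sum_{j\le k}\epsilon_j\phi_j,\tag{19}$$
where fields with index above $n$ are absent.

We proceed by induction. Suppose the earlier relaxions are trapped, the earlier $z_j$ have vanished, and $y_k$ starts between $\mu_k^2/3$ and $\mu_k^2$. The last term in $m_k^2$ is at most $n\mu_{k+1}^2(t_k/t_{k+1})^2$, which is negligible if
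$$n\,\mu_{k+1}^4\ll\mu_k^4.\tag{20}$$
The fields $\phi_k$, $\sigma_k$ and $h_k$ then form exactly the system of Sec. II. We require
$$\mu_{k+1}^2\ge2\mu_k^2\,\frac{\Delta\phi}{D}.\tag{21}$$
By Eq. (15), $y_k$ ends between $\mu_{k+1}^2/2$ and $\mu_{k+1}^2$. The copies $i>k$ keep positive masses throughout, since $m_i^2\ge y_k-\mu_{k+2}^2$.

This is the hypothesis for the next stage, with a margin of $\mu_{k+1}^2/6$ for the corrections in Sec. III B. In the next stage copy $k$ becomes heavier again and drops out, while the remaining copies become lighter.

In the last stage we choose $\mu_{n+1}^2$ smaller than the overshoot. Copies $n$ and $n+1$ then end with the same negative mass,
$$m^2_{\rm SM}=\mu_{n+1}^2-\mu_n^2\,\frac{\Delta\phi}{D}.\tag{22}$$
We identify copy $n+1$ with the SM. By Eq. (8), its mass $y_n+z_n$ stays above $2\mu_{n+1}^2-0.7R/\gamma$ while the tachyon develops. If this is positive, it condenses only after $\sigma_n$ has reached the plateau.

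Sec. III B gives two more conditions. The Higgs must follow its minimum near the critical point, and earlier stages must not heat the light copies:
$$F\gtrsim25\left(\mu_1^2D\right)^{1/3},\tag{23}$$
$$\mu_{k+1}^2\gtrsim0.7\,\mu_k^2\sqrt{nf/D}\qquad(k\ge2).\tag{24}$$
In the last stage, the heating is compared with the overshoot instead of $\mu_{n+1}^2$.

Finally, we require $f\ge\Lambda$, and that the distance between the initial and final points in field space be sub-Planckian. By Eq. (16), the second condition is
$$\sqrt{38n}\,D<M_p=2.4\times10^{18}\ {\rm GeV}.\tag{25}$$
Stage $k$ releases at most $40K_k$. By Eq. (6), this is a fraction $27D^2/M_p^2$ of the critical density, so curvature domination is consistent. As usual, the final cosmological constant is tuned to be small.

We can now derive Eq. (1). Set $D\sim M_p$ and $x=\Lambda/M_p$. Eq. (23) allows $F/D\sim x^{2/3}$, and $f\ge\Lambda$ then holds automatically. By Eq. (21) the first stage reduces the squared mass by $x^{2/3}$, and by Eq. (24) each later stage reduces it by $x^{1/3}$. The last stage can be given a larger $F$ so that its overshoot dominates, because it heats no later stage. Therefore
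$$\frac{v^2}{\Lambda^2}\sim x^{(n+1)/3}\qquad\Longrightarrow\qquad\Lambda^{n+7}\sim M_p^{\,n+1}v^6.\tag{26}$$

The numerical factors matter. With our choices, Eqs. (20), (21), (23) and (25) cannot be met much beyond $\Lambda\sim10^{-6}M_p$. This limit depends on $v$ only through the number of stages, which is logarithmic in $\Lambda/v$.

### A. Relaxation before inflation

| | $\Lambda$ | $\mu_1$ | $\mu_{13}$ | $\mu_{14}$ | $D$ | $F$ | $f$ | $H_{\rm inf}$ |
|---|---|---|---|---|---|---|---|---|
| GeV | $10^{12}$ | $10^{11}$ | $800$ | $30$ | $10^{17}$ | $2.5\times10^{14}$ | $2.5\times10^{13}$ | $5\times10^{-12}$ |

*Table I. A point with $n=13$ and $\mu_{k+1}=\mu_k/5$ for $k\le11$. We use a uniform ratio for ease of checking and have not minimized $n$.*

We take $0.02\le\lambda\le0.13$, so that $4\le M_k^2/\mu_k^2\le10.2$. Since $D/F=400$, Eq. (15) gives $\Delta\phi\le8F=D/50$ in every stage.

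A ratio $\mu_{k+1}^2/\mu_k^2=1/25$ then satisfies Eq. (21) and saturates Eq. (24). Eq. (23) is also saturated. The small parameter in Eq. (20) is $13/625\simeq0.02$. The step from $\mu_{12}\simeq2$ TeV to $\mu_{13}$ is shorter, but $N_{13}=2$, so the corresponding number is only $0.05$, and Eq. (21) has room to spare.

The distance in Eq. (25) is $2.2\times10^{18}$ GeV, and no single field moves more than about $M_p/4$. Each relaxion passes about 600 periods. The largest energy density is $40K_1=0.1\Lambda^4$, the largest Higgs value is $|h_1|^2=M_1^2/4\lambda\le\Lambda^2/2$, and $f=25\Lambda$. The scalars carry about five percent of the critical density or less.

In the last stage $R/\gamma\le\mu_{13}^2F/2D=800\ {\rm GeV}^2$, so the condition below Eq. (22) holds. Depending on the phase of the cosine, $\Delta\phi$ lies between about $5F$ and $8F$. Eq. (22) then gives $\sqrt{-m^2_{\rm SM}}$ between roughly 85 and 110 GeV, for every $m_0^2$ in the allowed range. The observed value is 88 GeV.

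The scan ends at $H\simeq2\times10^{-11}$ GeV. Inflation with a smaller $H_{\rm inf}$ then removes the curvature and the leftover energy. The before-inflation scenario of Ref. [2] has the same requirement, with $H=10^{-10}$ GeV at its sample point.

### B. Additional concerns

Sec. II treated homogeneous classical fields. Here we estimate the effects that it left out. The shifts in the first three items add up to less than $0.15\mu_{k+1}^2$, which is within the margin reserved above.

- **The Higgs at the critical point**

Near $\tau=0$ the Higgs modes obey $\ddot h_p+(p^2-R\tau)h_p=0$. Let $\omega=R^{1/3}$. The Airy function solutions give
$$\langle|h|^2\rangle\simeq\frac{\omega^2}{(8\pi)^{3/2}(\omega\tau)^{5/4}}\exp\left[\tfrac43(\omega\tau)^{3/2}\right].$$
This reaches the minimum $R\tau/2\lambda$ at $\tau_0\simeq4/\omega$ for our range of $\lambda$.

Setting $h=0$ until $\tau_0$ multiplies the growing mode in Eq. (8) by $(1+\gamma\tau_0)e^{-\gamma\tau_0}$. For $\gamma\le0.3\,\omega$ this factor is about $2/3$ or more, which adds at most $0.2F$ to $\Delta\phi$. Afterwards $|m_k^2|\gtrsim4\omega^2\gg\gamma^2$, so Eq. (7) applies. With $R=\sqrt{50}\,\mu_k^4/D$, the condition $\gamma\le0.3\,\omega$ is strongest in the first stage, where it is Eq. (23).

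- **Heating by earlier stages**

A trapped relaxion has mass $m_{\phi_j}=4\sqrt{K_j}/f$ and energy density $\rho_j\lesssim40K_j(t_j/t)^3$. Its width into a copy in the symmetric phase is at most about $\Gamma_j=\epsilon_j^2/8\pi m_{\phi_j}$. Solving $\dot\rho+4\rho/t=\Gamma_j\rho_j$ gives
$$\rho\le\tfrac12\Gamma_j\rho_jt\lesssim0.3\,\frac fD\,\mu_j^4\,\frac{t_j^2}{t^2}.\tag{27}$$

The product $\mu_j^2t_j$ is the same for all stages, and stage $k$ is triggered at $t^2\gtrsim0.3\,t_k^2$. Summing over $j$ gives $\rho\lesssim n(f/D)\mu_k^4$. With $g_*\simeq100$ and a thermal mass squared of $0.4T^2$, the trigger is displaced by at most $0.07\mu_k^2\sqrt{nf/D}$. Requiring this to be below $0.1\mu_{k+1}^2$ gives Eq. (24).

The residual oscillations also modulate the Higgs masses directly, by at most $\pi f\epsilon_j(t_j/t)^{3/2}$. This is about $0.01\mu_{k+1}^2$ or less when stage $k$ is triggered.

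- **Interference between stages**

Early motion of $\phi_{k+1}$ is controlled by Eq. (20). The temporary vev of $h_k$ also pushes on the relaxions. From Eq. (9),
$$\int d\tau\,|h_k|^2=\frac{\pi F}{2\sqrt\lambda}.$$
This changes $\dot\phi_k$ by less than one percent and displaces $\phi_{k+1}$ by less than $0.003D$. Integrating out a trapped relaxion changes the quartic couplings by $\epsilon_j^2/2m_{\phi_j}^2=f^2/800D^2$, which is negligible.

- **Domain walls and tunneling**

The growing mode of $\sigma$ averages over $(\omega/\gamma)^3$ Higgs domains. Each fluctuates by a fraction of order $(\gamma/\omega)^2$ of the source in Eq. (8). The phase at which $\phi$ meets the ramp therefore varies in space by
$$\delta\theta\sim\frac{F}{2f}\left(\frac\gamma\omega\right)^{7/2}.$$
This is about $0.1$ in the first stage and much smaller later. Vacuum fluctuations $\delta\sigma\sim\gamma/2\pi$ contribute at most $0.02$.

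Except for a small fraction of initial conditions, nearly all of space thus falls into one minimum. Islands of a neighboring minimum have size of order $1/\gamma$. They collapse, because the critical radius $2(8f\sqrt B)/(2\pi fg)$ is of order $t_k=1600/\gamma$.

The oscillations inside the well later fragment on similarly short scales, and we do not expect this to free the field. In the lattice study of Ref. [16], fragmentation stops a field even when its kinetic energy is far above the barriers.

The trigger could also fire early by tunneling. Integrating out $\sigma$ near the origin gives a Higgs quartic $-\lambda$, so the bounce action is at least $8\pi^2/3\lambda\gtrsim200$ [17]. The probability per Hubble four-volume, of order $(\gamma t_k)^4e^{-200}$, is negligible.

- **The Higgs quartic**

We need $\lambda>0$ up to the cutoff, which is doubtful in the SM alone at $10^{12}$ GeV. Vector-like fermions with only gauge interactions can keep $\lambda$ positive [18], and their masses are technically natural. We assume that each copy contains such states if they are needed. The running of $\lambda$ within one stage changes the delay in Eq. (10), but not the energy that $\sigma$ has on the plateau.

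- **Reheating and relaxion abundance**

The inflaton must reheat only our copy, and it must shift the Higgs masses by less than $\mu_{n+1}^2$. A small coupling linear in the inflaton and in $|h_{n+1}|^2$ breaks the permutation symmetry only softly.

At the sample point the relaxion masses are $20\mu_k^2/f$, starting at $0.5$ keV. Those below the weak scale mix with the Higgs with angles of about $2\times10^{-7}\,m_\phi/{\rm GeV}$. Late decays of such scalars are strongly constrained if they are produced in a hot universe [19]. A low reheat temperature or a late release of entropy is therefore needed.

## IV. A variation

The heating in Eq. (24) is what limits the later stages, and a faster expansion removes it. Suppose another sector gives $a\propto t^2$. The analysis of Sec. II changes only in its numerical constants, while the radiation in Eq. (27) now falls as $t^{-5}$.

Write $q_k=\mu_{k+1}^2/\mu_k^2$. Since $f_j/D\lesssim q_j$, the heating is harmless if $q_k\gtrsim q_{k-1}^2$. Give each stage its own $F_k$. Eqs. (21) and (23), together with $f_k\ge\Lambda$, then allow
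$$q_k\sim\max\left[\left(\frac{\mu_k}{M_p}\right)^{2/3},\ \frac\Lambda{M_p}\right].$$
This gives $q_1\sim x^{2/3}$, $q_2\sim x^{8/9}$ and $q_k\sim x$ for $k\ge3$, which satisfy the heating condition. For $n\ge2$ we find
$$\Lambda\sim\left(M_p^{\,\nu}v^2\right)^{1/(\nu+2)},\qquad\nu=n-\tfrac49.\tag{28}$$

App. B shows that $n$ sub-Planckian relaxions with $f\gtrsim\Lambda$ cannot do better than $\nu=n$. This variation is therefore parametrically within one field of optimal. It uses fewer than $4\ln(\Lambda/v)$ e-foldings. We have not constructed a sub-Planckian sector that produces this expansion, so our main result is the curvature dominated case.

## V. Discussion

We have shown that a permutation symmetry lets the output of one relaxion serve as the cutoff of another. Together with a tachyon that appears at the electroweak critical point, this gives a step that can be repeated down to the weak scale. Our sample point starts from a Higgs mass about six orders of magnitude above the corresponding bound of Ref. [2], and above $\sqrt{M_pv}$.

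The cost is a logarithmic number of mirror sectors and a symmetric initial state. As in other relaxion models, the relations among the spurions of each stage are radiatively stable but unexplained.

The homogeneous evolution has been solved analytically, while the effects of fluctuations and heating are estimates. A lattice study of one stage would test them. We have not supplied a UV completion of the waterfall potentials or a model of the subsequent inflation and baryogenesis. A trigger that remained calculable for $\gamma\sim\omega$ would raise the numerical limit on the cutoff further.

## Appendix A: Radiative stability

Treat the field dependent masses $m_i^2$ as spurions of the permutation symmetry. The potential $P(m_1^2,\dots,m_{n+1}^2)$ generated by the SM copies and by cutoff physics is a symmetric function. The difference $\partial_iP-\partial_jP$ therefore vanishes at $m_i^2=m_j^2$. To all orders,
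$$\partial_iP-\partial_jP=(m_i^2-m_j^2)\,C_{ij},$$
where $C_{ij}$ is dimensionless and so depends on $\Lambda$ at most logarithmically. For $k\ge2$, the induced force on $\phi_k$ is
$$-\frac{\partial P}{\partial\phi_k}=\epsilon_k\sum_{i\ge k}\left(m_i^2-m_{k-1}^2\right)C_{i,k-1}.\tag{A1}$$
During stage $k$ these mass differences are at most about $(N_k+1)\mu_k^2$. Neither $\Lambda^2$ nor the mass of any heavier copy appears as a power. The same argument applies to $\sigma_k$.

At one loop,
$$P=\sum_i\left[\frac{\Lambda^2m_i^2}{8\pi^2}-\frac{\ell_i}2m_i^4\right],\qquad\ell_i=\frac1{8\pi^2}\ln\frac{\Lambda^2}{m_i^2}.$$
At the sample point this has three effects.

1. The slope of $\phi_1$ receives $(n+1)\epsilon_1\Lambda^2/8\pi^2\simeq0.18\,\epsilon_1\Lambda^2$, which is below the value we use.

2. For $k\ge2$, $\phi_k$ receives a quadratic term whose force is at most $\ell N_k(N_k+1)\epsilon_k\mu_k^2\le25\,\epsilon_k\mu_k^2$. This is a quarter of the slope in Eq. (18). We take the renormalized term to have this size and the sign that slows $\phi_k$. It then lowers the velocity and lengthens $t_k$ by less than five percent, so Eqs. (14) and (25) still hold.

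3. The term proportional to $z_k^2$ changes $W_k''(0)$ by a fraction $4\lambda\ell(1+1/N_{k+1})\lesssim0.6$. It also moves the resting point of $\sigma_k$, which rescales $\mu_{k+1}^2$ by a similar fraction. The parameters in the text are the renormalized ones at the scale $\mu_k$.

Corrections to the Higgs masses are equal for copies with equal spurions, so they are absorbed into the mass being scanned. Loops of $\sigma_k$ split copy $k$ from the later copies by an amount of order $\lambda\ell\gamma_k^2\ll\mu_{k+1}^2$.

The functions $z_k$, $W_k$ and $B_k$ break the shift symmetry of $\sigma_k$. Scalar loops generate only their derivatives and products, with expansion parameters $\Lambda^2/16\pi^2f^2$ and $K_k/16\pi^2f^4$. The barrier thus stays exponentially small at the origin, and $z_k$ stays exponentially small on the plateau.

When all spurions vanish, the copies decouple and the singlets are free. Other couplings between the sectors, such as $|h_i|^2|h_j|^2$ and $(\partial\phi_k)^2|h_i|^2/\Lambda^2$, can therefore be left at their negligible induced values.

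## Appendix B: A bound for sub-Planckian models

The following count is the analogue for the Higgs mass of the one in Ref. [20]. Suppose the mass is fixed by $n$ fields resting in the minima of periodic potentials. Assume that the positions of the minima do not depend on the bare mass, that each decay constant is at least $\Lambda$, and that each field range is at most $M_p$.

There are then at most of order $(M_p/\Lambda)^n$ vacua. Each has $|m^2|\lesssim v^2$ only for bare masses in an interval of width of order $v^2$. To avoid tuning, these intervals must cover a range of order $\Lambda^2$. This requires $(M_p/\Lambda)^n\,v^2\gtrsim\Lambda^2$, or
$$\Lambda\lesssim\left(M_p^{\,n}v^2\right)^{1/(n+2)}.\tag{B1}$$
In this class of models, at least three relaxions are needed to pass $\sqrt{M_pv}$.
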